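\documentclass{amsart}

\usepackage{amssymb}
\allowdisplaybreaks[1]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\id}{\mathrm{id}}
\newcommand{\lri}{\textbf{lri}}
\newcommand{\Raut}{\textbf{Raut}}
\newcommand{\Rautp}{\textbf{Raut}$'$}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\mpl}{mpl}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Conditions lri and Raut without involutivity}
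\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Baxter equation, set-theoretic solution, braided group,
skew brace, multipermutation level}

\begin{abstract}
Ced\'o, Gateva-Ivanova and Smoktunowicz proved that the structure group $G$
of an involutive solution of the Yang--Baxter equation satisfies \lri\ if and
only if its multipermutation level is at most $2$. We extend this theorem to
all non-degenerate solutions: $G$ satisfies \lri\ if and only if its level is
at most $3$ and $(a*b)*a$ equals the additive commutator $[a,b]$ for all
$a,b$. Level $3$ occurs exactly when the braiding of $G$ is not involutive,
and the smallest such solution has eight points. Under the weaker condition
\Raut\ the level of $G$ is finite exactly when its additive group is
nilpotent, say of class $k$, and then it lies between $k$ and $4k-2$. We also
treat braided groups which need not be structure groups. Every braided group
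with \lri\ is a central extension of an involutive one by an elementary
abelian $2$-group. If it has $d$ generators, its level is at most
$\max\{d,4\}$, and this bound is attained for every $d\ge 2$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

Let $X$ be a non-empty set and let $r$ be a bijection of $X\times X$, written
as $r(x,y)=(\lambda_x(y),\rho_y(x))$. The pair $(X,r)$ is a \emph{braided
set} if $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$. It is \emph{non-degenerate}
if all $\lambda_x,\rho_x$ are bijective, \emph{involutive} if $r^2=\id$, and
\emph{square-free} if $r(x,x)=(x,x)$ for all $x$.

\begin{convention}
A \emph{solution} is a non-degenerate braided set. It need not be finite or
involutive.
\end{convention}

The retraction of a solution identifies $x$ and $y$ when
$\lambda_x=\lambda_y$ and $\rho_x=\rho_y$. The \emph{multipermutation level}
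$\mpl(X,r)$ is the least number of retractions needed to reach one point.

Braided groups \cite{LYZ} are equivalent to skew braces \cite{GV,SV}, and we
identify the two notions. A \emph{skew brace} is a set $G$ with two group
structures such that $a(b+c)=ab-a+ac$. Their common neutral element is $0$.
We put
\[
\begin{array}{lll}
\lambda_a(b)=-a+ab,\quad&\mu_a(b)=ab-a,\quad&\rho_b(a)=\lambda_a(b)^{-1}ab,\\
\kappa_a(b)=a+b-a,&\gamma_a(b)=aba^{-1},&\iota(a)=a^{-1},\\
a*b=\lambda_a(b)-b,&[a,b]=a+b-a-b,\quad&[a,b]_\circ=aba^{-1}b^{-1}.
\end{array}
\]
The braiding is $r_G(a,b)=(\lambda_a(b),\rho_b(a))$. It is involutive exactly
when $(G,+)$ is abelian, that is, when $G$ is a left brace. The maps
$\lambda,\mu\colon(G,\cdot)\to\Aut(G,+)$ are homomorphisms, and $\rho$ is a
right action. The definitions give
\begin{gather}
\lambda_c(ab)=\lambda_c(a)\,\lambda_{\rho_a(c)}(b),\qquad
\rho_c(ab)=\rho_{\lambda_b(c)}(a)\,\rho_c(b),\label{M2}\\
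\mu_c=\kappa_c\lambda_c,\qquad \rho_c^{-1}=\iota\mu_c\iota,\qquad
\mu_{\lambda_a(c)}(\rho_c(a))=a,\label{rho}\\
a*(b+c)=a*b+b+a*c-b,\qquad (ab)*c=a*(b*c)+b*c+a*c,\label{star}\\
\lambda_c(a*b)=\gamma_c(a)*\lambda_c(b),\qquad
b^{-1}\lambda_a(b)=-\bigl(\gamma_b^{-1}(a)*b^{-1}\bigr).\label{equiv}
\end{gather}

For subsets $I,J$ of $G$, the symbols $I*J$ and $[I,J]$ stand for the
additive subgroups generated by the corresponding elements. A \emph{left
ideal} is a $\lambda$-invariant subgroup $I$ of $(G,+)$, or equivalently of
$(G,\cdot)$; then $aI=a+I$. It is an \emph{ideal} if moreover it is normal in
$(G,+)$ and $I*G\subseteq I$, see \cite{CSV}. Examples are
\[
\Soc(G)=\ker\lambda\cap Z(G,+)=\ker\lambda\cap\ker\mu,\qquad
\Ann(G)=\Soc(G)\cap Z(G,\cdot).
\]
The socle series is given by $\Soc_0(G)=0$ and
$\Soc_{j+1}(G)/\Soc_j(G)=\Soc(G/\Soc_j(G))$. The level $\mpl G=\mpl(G,r_G)$
is the least $j$ with $\Soc_j(G)=G$, see \cite[Section~2]{CT}. Reversing the
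addition gives the \emph{opposite} skew brace $G^{\mathrm{op}}$ \cite{KT}, in
which $\lambda$ and $\mu$ change places. It has the same ideals and the same
level as $G$.

\begin{lemma}\label{gen}
If $I$ is an ideal of $G$, then so is $I*G$. As a multiplicative group it is
generated by the elements $\lambda_g(y)y^{-1}$ with $g\in I$, $y\in G$.
\end{lemma}
\begin{proof}
By \eqref{star} and \eqref{equiv}, $I*G$ is an additively normal left ideal.
It lies in $I$, so it is an ideal. Hence it contains the group $E$ generated
by the given elements. By \eqref{M2},
\[
\lambda_g(ay)(ay)^{-1}=\lambda_g(a)a^{-1}\cdot
\gamma_a\bigl(\lambda_{\rho_a(g)}(y)y^{-1}\bigr),
\]
and $\rho_a(I)=I$, so $E$ is normal in $(G,\cdot)$. By \eqref{equiv}, $E$
contains the $\lambda$-invariant set of all $u=-(g*y)$, $g\in I$, $y\in G$.
For such $u$ and any $a$ we get $(a+u)E=a\lambda_a^{-1}(u)E=aE$. Thus
$I*G\subseteq E$.
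\end{proof}

\begin{notation}
For an ideal $I$ we write $D(I)=I*G$, and $D'(I)$ for the same ideal computed
in $G^{\mathrm{op}}$. We abbreviate the terms $G^{(k)}=D^{k-1}(G)$ of the
right series to $G_k$. The lower central series of $(G,+)$ is
$G=K_1\supseteq K_2\supseteq\cdots$, and $K=K_2$.
\end{notation}

Since $gy\equiv g+y \pmod{G_{k+1}}$ for $g\in G_k$, we have
\begin{equation}\label{diff}
zy^{-1}\in G_k\quad\Longrightarrow\quad zy^{-1}\equiv z-y\pmod{G_{k+1}}.
\end{equation}

The \emph{structure group} $G(X,r)$ of a solution has generators $X$ and
relations $xy=\lambda_x(y)\rho_y(x)$. We use the following facts
\cite{LYZ,So}, collected in \cite[Section~2]{CT}. The group $G=G(X,r)$ is a
skew brace. The canonical map $X\to G$ is a homomorphism of solutions, and it
is universal among homomorphisms from $X$ to skew braces. Its image $X'$
generates both groups of $G$, and
\begin{equation}\label{pres}
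(G,+)=\bigl\langle X\mid
x+y=y+\lambda_y\rho_{\lambda_x^{-1}(y)}(x)\bigr\rangle .
\end{equation}
Abelianizing \eqref{pres} only identifies generators. Hence
\begin{equation}\label{basis}
(G,+)/K\text{ is free abelian, with a basis permuted by every }\lambda_a.
\end{equation}
If $r$ is involutive, then so is $r_G$, and $X'=X$.

\begin{definition}\cite{GIM,GI}
A solution satisfies \lri\ if $\rho_x=\lambda_x^{-1}$ for all $x$. A braided
group satisfies \Raut\ if every $\rho_c$ is an automorphism of $(G,+)$.
\end{definition}

For braided groups \lri\ implies \Raut, and both conditions pass to sub-skew
braces and quotients. By \eqref{rho}, \lri\ is equivalent to the identity
\begin{equation}\label{lriid}
\bigl(\lambda_a(c)c^{-1}\bigr)*a=[-\lambda_a(c),a],\qquad a,c\in G.
\end{equation}

These conditions were investigated for involutive braided groups by
Gateva-Ivanova \cite{GI} and by Ced\'o, Gateva-Ivanova and Smoktunowicz
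\cite{CGS}. The main theorem of \cite{CGS} says that the structure group of
an involutive solution satisfies \lri\ exactly when its level is at most $2$.
We extend it (i) to arbitrary solutions, in Theorem~\ref{main}; (ii) to
condition \Raut\ alone, in Theorem~\ref{ThmRaut}; and (iii) to arbitrary
braided groups with \lri, in Theorem~\ref{structure}. Section~\ref{ex} shows
that the bounds in (i) and (iii) are optimal.

From \cite[Theorems~4.3 and~4.5]{CGS} we need two facts on the brace of a
radical ring $(R,+,*)$:
\begin{equation}\label{rings}
\begin{aligned}
\lri\ &\Longleftrightarrow\ a*c*a=0 &&\text{for all }a,c\in R,\\
\Raut\ &\Longleftrightarrow\ a*c*\rho_c(b)+b*c*\rho_c(a)=0
&&\text{for all }a,b,c\in R.
\end{aligned}
\end{equation}

\section{Condition \Raut\ and right distributive elements}

It is convenient to move condition \Raut\ to the opposite skew brace. We say
that $G$ satisfies \Rautp\ if all maps $\nu_c=\iota\lambda_c\iota$ are
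additive. By \eqref{rho}, $G$ satisfies \Raut\ if and only if
$G^{\mathrm{op}}$ satisfies \Rautp. Condition \lri\ means that $\nu_c=\mu_c$,
so it implies \Rautp\ as well.

Throughout this section $G$ satisfies \Rautp. We put
\[
M=DD'(G),\qquad H=\{h\in\Aut(G,+)\mid \iota h\iota\in\Aut(G,+)\}.
\]
The group $H$ is normalized by $\iota$ and contains all $\lambda_c$ and
$\nu_c$. We shall see that multiplication by an element of $M$ is right
distributive. Such elements were considered in \cite{DR,MRS}; for the link
between right distributivity and inner automorphisms see also \cite{Tr}.

\begin{lemma}\label{H}
\begin{enumerate}
\item For $h\in H$ and $a,b\in G$ there are $h',h''\in H$, depending only on
$(h,a)$ and on $(h,b)$ respectively, such that
\[
h(at)=h(a)h'(t),\qquad h(tb)=h''(t)h(b)\qquad\text{for all }t\in G.
\]
\item Let $I$ be an ideal and let $N$ be an $H$-invariant subgroup of
$(G,\cdot)$. Suppose that
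$\lambda_c(a)^{-1}\lambda_c(ab)\lambda_c(b)^{-1}\in N$ for all $a\in I$ and
$b,c\in G$. Then $DD'(I)\subseteq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $h'=\lambda_{h(a)}^{-1}h\lambda_a$. To obtain $h''$, apply this to
$\iota h\iota$ and $b^{-1}$.

(2) Since $N$ is a left ideal, $bN=b+N$. Thus $\nu$ induces an action $\pi$
of $(G,\cdot)$ on these cosets. By \eqref{M2} the hypothesis says that
\[
\nu_{\rho_a(c)}(b^{-1})^{-1}\,\nu_c(b^{-1})
=\lambda_{\rho_a(c)}(b)\,\lambda_c(b)^{-1}\in N,
\]
that is, $\pi(\rho_a(c))=\pi(c)$ for $a\in I$. By \eqref{rho} also
$\pi(\mu_a(c))=\pi(c)$. Lemma~\ref{gen}, applied to $G^{\mathrm{op}}$, gives
$D'(I)\subseteq\ker\pi$. So
$\lambda_g(b)b^{-1}=\nu_g(b^{-1})^{-1}b^{-1}\in N$ for $g\in D'(I)$. These
elements generate $DD'(I)$.
\end{proof}

\begin{proposition}\label{ring}
Let $Q\subseteq P\subseteq M$ be left ideals with $[G,P]\subseteq Q$. Let
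$\ell_t$ be the endomorphism $\lambda_t-1$ of the abelian group $P/Q$. Then
\[
\ell_{s+t}=\ell_s+\ell_t,\qquad \ell_{s*t}=\ell_s\ell_t,\qquad \ell_t^6=0 .
\]
In particular $t\mapsto\ell_t$ maps $G$ homomorphically onto the brace of a
radical ring.
\end{proposition}
\begin{proof}
Consider the subgroup $N=\{n\mid\gamma_n\in H\}$ of $(G,\cdot)$. Applying
$h\in H$ to $nt=\gamma_n(t)n$ gives $h(n)h'(t)=h''\gamma_n(t)\,h(n)$ with
$h',h''\in H$. Hence $N$ is $H$-invariant.

Now let $h\in H$ and define $n$ by $h(ab)=h(a)\,n\,h(b)$. In
Lemma~\ref{H}(1) we then have $h'(b)=nh(b)$ and $h''(a)=h(a)n$. We expand
$h(atb)$ in the two possible orders, in the spirit of It\^o's argument
\cite{Ito}. This gives $h_1,h_2\in H$, independent of $t$, with
\begin{align*}
h(atb)&=h(a)h'(tb)=h(a)\,h_1(t)\,n\,h(b),\\
h(atb)&=h''(at)h(b)=h(a)\,n\,h_2(t)\,h(b).
\end{align*}
So $\gamma_n=h_1h_2^{-1}\in H$, and Lemma~\ref{H}(2) yields $M\subseteq N$.

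For $n\in M$ the map $t\mapsto t+t*n=tn-n=\mu_n\gamma_n^{-1}(t)$ is therefore
additive, that is, $(s+t)*n=-t+s*n+t+t*n$. This proves the first formula. The
second follows from it and from $1+\ell_{st}=(1+\ell_s)(1+\ell_t)$.

The ring $\{\ell_t\mid t\in G\}$ is a quotient of $G$ with abelian additive
group, so it satisfies \Raut. Writing its product as juxtaposition, we have
$\rho_c(a)=(1+c+ac)^{-1}a$. For commuting $a,b,c$ the identity \eqref{rings}
becomes $abc\,(2+2c+(a+b)c)=0$. The choice $a=c$, $b=-c$ gives $2c^3=0$. The
choice $a=c$, $b=c^2$ then gives $c^6(1+c)=0$, so $c^6=0$.
\end{proof}

\section{Condition \lri\ on arbitrary braided groups}

Finiteness of the level under \lri\ is known for the permutation groups of
finite square-free involutive solutions \cite[Theorem~8.5]{GI}, and for
finitely generated two-sided braces \cite[Corollary~4.4]{CGS}. In this
section we obtain the optimal bound for all braided groups, and show that
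\lri\ nearly forces involutivity. Up to and including
Theorem~\ref{structure}, $G$ is a braided group with \lri.

\begin{notation}\label{nm}
To elements $a,b,c\in G$ we attach
\begin{gather*}
x=\lambda_c(a^{-1}),\qquad y=\lambda_c(b),\qquad
p=\mu_b(c)c^{-1},\qquad q=\lambda_a(c)c^{-1},\\
n=x^{-1}\lambda_c(a^{-1}b)\,y^{-1},\qquad
m=\mu_b\lambda_a(c)\cdot\bigl(\lambda_a\mu_b(c)\bigr)^{-1}.
\end{gather*}
\end{notation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\ker\lambda=\ker\mu=\Soc(G)$ and $D=D'$. Hence $\mpl G\le k$ if and
only if $G_{k+1}=0$.
\item $\iota\kappa_c\iota=\kappa_c^{-1}$ for all $c$, and
$K\subseteq Z(G,+)$.
\item $n=x^{-1}\lambda_p(x)=\lambda_q(y)y^{-1}$, and $\gamma_n=\lambda_m$.
\item If $b=a$, then $p*x=[c,x]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\mu_c=\iota\lambda_c\iota$ in $G$ and in all its quotients, whence
(1). Also
$\iota\kappa_c\iota=\iota\mu_c\lambda_c^{-1}\iota=\lambda_c\mu_c^{-1}
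=\kappa_c^{-1}$. So inversion is an automorphism of the group of all
$\kappa_c$. This group is therefore abelian, which proves (2).

Under \lri, the formulae \eqref{M2} become
\[
\lambda_c(a^{-1}t)=\lambda_c(a^{-1})\lambda_{\lambda_a(c)}(t),\qquad
\lambda_c(tb)=\lambda_{\mu_b(c)}(t)\lambda_c(b).
\]
They give the two expressions for $n$. Applied in either order, they also
give
\[
x\,\lambda_{\mu_b\lambda_a(c)}(t)\,n\,y=\lambda_c(a^{-1}tb)
=x\,n\,\lambda_{\lambda_a\mu_b(c)}(t)\,y,
\]
so $\gamma_n=\lambda_m$. If $b=a$, then
$\lambda_p(x)=xn=y^{-1}=\mu_c(a^{-1})=\kappa_c(x)$.
\end{proof}

In particular Proposition~\ref{ring} applies to $G$, with $M=G_3$.

\begin{lemma}\label{filt}
\begin{enumerate}
\item If $J$ is a left ideal with $J*G\subseteq G_{k+1}$, for instance
$J=G_k$, then $G_2*J$ and $[G,J]$ lie in $G_{k+2}$. In particular
$K\subseteq G_3$.
\item $(a*c)*b\equiv-(b*c)*a\pmod{G_4}$ for all $a,b,c$, and
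$(G*G_2)*G\subseteq G_4$.
\item $G_k/G_{k+1}\subseteq\Ann(G/G_{k+1})$ for $k\ge3$.
\item $G_k*G_2\subseteq G_{k+2}$ and $[G,G_k]\subseteq G_{k+3}$ for $k\ge2$.
\item If $a\in G_k$, $k\ge1$, then $n,m\in G_{k+2}$, and modulo $G_{k+3}$
\[
n\equiv(a*c)*b\equiv p*x,\qquad
m\equiv\lambda_b\lambda_a(c)-\lambda_a\lambda_b(c).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $a\in J$, then $q\in G_{k+1}$, so $n\in G_{k+2}$ and
$\lambda_p(x)\equiv x \pmod{G_{k+2}}$. For fixed $b,c$ the element $x$ runs
over $J$, and the elements $p$ generate $D'(G)=G_2$ multiplicatively. Together
with Lemma~\ref{basic}(4) this proves (1). Now \eqref{diff} gives
\begin{equation}\label{pq}
\begin{gathered}
p\equiv b*c,\qquad [b,a]_\circ\equiv b*a-a*b\pmod{G_3},\\
q\equiv a*c\pmod{G_{k+2}}\quad\text{if }a\in G_k.
\end{gathered}
\end{equation}

Call $k$ \emph{good} if $[b,a]_\circ*G\subseteq G_{k+2}$ for all $a\in G_k$
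and $b\in G$. Suppose that $k$ is good, let $a\in G_k$, and factor out
$G_{k+3}$. By (1), $\kappa_{a*b}=\id$, so
$\lambda_a\mu_b=\kappa_b\lambda_a\lambda_b$. The element
\begin{equation}\label{comm}
\lambda_b\lambda_a(c)-\lambda_a\lambda_b(c)=[b,a]_\circ*\lambda_{ab}(c)
\end{equation}
lies in $G_{k+2}$ and is fixed by $\kappa_b$. Hence it equals
$\mu_b\lambda_a(c)-\lambda_a\mu_b(c)$, which is $m$ by \eqref{diff}. Thus
$\gamma_n=\lambda_m=\id$. Since $n\in G_{k+2}\subseteq\Soc(G)$, we get
$\lambda_q(y)y^{-1}=n\in\Ann(G)$. Here $y$ is arbitrary, and the elements $q$
generate $G_{k+1}$. So $G_{k+1}$ acts trivially on $G/\Ann(G)$, that is,
$G_{k+2}\subseteq\Ann(G)$. We have shown that a good $k$ yields (3) for
$k+2$, the claim on $m$ in (5), and
\begin{equation}\label{exch}
n\equiv q*y\equiv p*x\pmod{G_{k+3}}\qquad(a\in G_k).
\end{equation}

Clearly $1$ is good. To prove (2), factor out $G_4$. Then $G_2$ is additively
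central and $G_2*G_2=0$. So $v*t$ is a bi-additive function of
$v\in G_2/G_3$ and $t\in G/G_2$. By \eqref{pq}, formula \eqref{exch} reads
$(a*c)*b=-(b*c)*a$. Hence $a\mapsto(a*c)*b$ is a homomorphism on $(G,\cdot)$,
and \eqref{star} gives $(a*(a'*c))*b=0$. This proves (2). By (2) and
\eqref{pq}, $2$ is good. An integer $k\ge3$ is good as soon as (3) holds for
it. By induction every $k$ is good, and (3) follows.

Let $v\in G_k$, $k\ge2$. Modulo $G_{k+2}$ the map $t\mapsto v*t$ is additive
by (1), and $\lambda_v$ commutes with every $\lambda_s$. So
$v*\lambda_s(t)\equiv\lambda_s(v*t)\equiv v*t$ by (3), and
$G_k*G_2\subseteq G_{k+2}$. Taking $b=a\in G_k$ gives $p\in G_{k+1}$ and
$[c,x]=p*x\in G_{k+3}$. This proves (4). Finally
$q*y\equiv(a*c)*b\pmod{G_{k+3}}$ for $a\in G_k$, by (4) and \eqref{pq}. This
completes (5).
\end{proof}

\begin{lemma}\label{fg}
If $G$ is finitely generated as a skew brace, then $\mpl G<\infty$.
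\end{lemma}
\begin{proof}
Let $G$ have $d$ generators, and apply Proposition~\ref{ring} to $G_3/K$ and
to $K/0$. The two rings obtained satisfy \lri, so $aca=0$ in them by
\eqref{rings}. They are nil, so their subrings are subbraces, and they have
$d$ generators as rings. A product of $2d+1$ generators contains some
generator three times and therefore vanishes. It follows that the chain of
left ideals $J_0=G_3$, $J_{i+1}=G*J_i$ reaches $J_s=0$ for some $s$.

Suppose that $a$ is fixed by all $\lambda_t$. Then so is $a^{-1}=-a$, and
Lemma~\ref{basic}(3) gives $n=0$ and $\lambda_q=\id$ for all $c$. Hence
$\lambda_a$ is trivial on $G/\Soc(G)$, that is, $a\in\Soc_2(G)$. Applying this
in the quotients $G/\Soc_{2i}(G)$, we get $J_{s-i}\subseteq\Soc_{2i}(G)$ by
induction. Thus $G_3\subseteq\Soc_{2s}(G)$.
\end{proof}

Put $A_k=G_k/G_{k+1}$. This is an abelian group on which the two operations
agree. By Lemma~\ref{filt} and \eqref{star}, each $t\in A_1$ defines
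homomorphisms $A_k\to A_{k+1}$,
\[
R_t(v)=v*t\quad(k\ge2),\qquad L_t(v)=t*v\quad(k\ge3),
\]
and these depend additively on $t$. For $k\ge3$ let $\br{a_1,\dots,a_k}$ be
the class of $(\cdots(a_1*a_2)*\cdots)*a_k$ in $A_k$. By Lemma~\ref{filt}(2)
this bracket is a multi-additive function on $A_1^k$, and
$\br{a,b,c}=-\br{c,b,a}$. The brackets generate $A_k$.

\begin{proposition}\label{sym}
For $k\ge5$ we have $2A_k=0$. The bracket $\br{a_1,\dots,a_k}$ is symmetric,
and it vanishes when two of its arguments coincide.
\end{proposition}
\begin{proof}
\textbf{1.} On $A_k$, $k\ge3$, we claim that
\begin{equation}\label{RL}
R_bR_c=-L_bL_c,\qquad R_tL_t=0.
\end{equation}
Apply Proposition~\ref{ring} to $G_k/G_{k+3}$. All triple products of the
$\ell_t$ vanish, so $\ell$ is zero on $G_3$ and $\ell_p=\ell_b\ell_c$. For
$a\in G_k$ we have $x\equiv-a\pmod{G_{k+1}}$, so Lemma~\ref{filt}(5) gives the
first formula. For the second take $c\in G_k$ and $a=b=t$. Then
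$p\equiv t*c\pmod{G_{k+2}}$ and $x\equiv-t\pmod{G_2}$, while
$p*x=[c,x]\in G_{k+3}$.

\textbf{2.} If $a\in G_k$, the classes of $n$ and $m$ in $A_{k+2}$ satisfy
\begin{equation}\label{nmrel}
L_t(n)=R_t(n-m),\qquad R_sL_t(m)=0.
\end{equation}
Indeed, modulo $G_{k+4}$ the equality $nt=\lambda_m(t)n$ reads
$n+n*t+t\equiv m*t+t+t*n+n$, and $G_{k+2}$ is additively central there. Next,
$\lambda_m=\gamma_n$ is an automorphism of $(G,\cdot)$. By \eqref{M2} and
\lri\ this means $\lambda_{\lambda_t(m)}=\lambda_m$ for all $t$. Hence
$t*m\in\Soc(G)$, which gives the second formula.

\textbf{3.} Take $k=1$. Then $n$ has class $u=\br{a,c,b}$. By \eqref{comm}
and \eqref{pq}, $m$ has class $\br{b,a,c}-\br{a,b,c}=u'+u''$, where
$u'=\br{b,a,c}$ and $u''=\br{c,b,a}$ are the cyclic shifts of $u$. So
$L_tu=R_t(u-u'-u'')$. Adding the two cyclic shifts of this formula, we get
\[
L_t(u'+u'')=-2R_tu .
\]
By \eqref{nmrel}, $2R_sR_tu=0$. Hence $2A_j=0$ for all $j\ge5$. By \eqref{RL},
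\[
R_sR_t(u'+u'')=2L_sR_tu=0.
\]
Thus the bracket of length $5$ is symmetric in its first three arguments, and
\begin{equation}\label{A3}
R_sL_t=R_sR_t\quad\text{on }A_3 .
\end{equation}

\textbf{4.} Take $k=2$. By Lemma~\ref{filt}(1), (2) and (4), the groups
$G_2*G_3$, $G_2*(G*G_2)$, $G_3*G_2$ and $[G,G_2]$ lie in $G_5$. Also
$p\equiv b*c$ modulo $G_3$, and $x\equiv-a$ modulo $G_3+G*G_2$. So
Lemma~\ref{filt}(5) gives, in $A_4$,
\[
n=(a*c)*b=-(b*c)*a,\qquad m=b*(a*c)-a*(b*c).
\]
Let $a=e*f$. The first formula, with the roles of $e*f$ and $b*c$ exchanged,
gives $a*(b*c)=-\br{b,c,f,e}$. Thus $n=R_b\br{e,f,c}$ and
$m=L_b\br{e,f,c}+\br{b,c,f,e}$. Now \eqref{nmrel} and \eqref{A3} yield
\[
L_t\br{e,f,c,b}=\br{b,c,f,e,t}.
\]
The left side does not change when $e$ and $c$ are exchanged. Together with
Step~3, this shows that the bracket of length $5$ is symmetric in its first
four arguments. The same formula then says that $L_t=R_t$ on $A_4$.

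\textbf{5.} If $L_t=R_t$ on $A_k$ for all $t$, where $k\ge4$, then
$L_sR_t=L_sL_t=R_sR_t$ on $A_k$. Hence $L_s=R_s$ on $A_{k+1}$. By induction,
\eqref{RL} and \eqref{A3} give $R_tR_t=0$ on $A_k$ for all $k\ge3$.
Linearizing, $R_sR_t=R_tR_s$ there. So the brackets of length at least $5$
are invariant under all adjacent transpositions, and they vanish when their
last two arguments agree.
\end{proof}

\begin{theorem}\label{structure}
Let $(G,r_G)$ be any braided group with \lri.
\begin{enumerate}
\item If $G$ is generated by $d$ elements as a skew brace, then
$\mpl G\le\max\{d,4\}$.
\item $G_2\subseteq Z(G,+)$, and $K$ is an elementary abelian $2$-group
contained in $\Ann(G)$. Moreover $r_G^2(a,b)=(a+[a,b],\,b+[a,b])$, so
$r_G^4=\id$.
\item If $(G,+)$ has no element of order two, then $r_G$ is involutive and
$\mpl G\le4$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The group $A_1$ has $d$ generators. By Proposition~\ref{sym}, $A_k=0$ for
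all $k>\max\{d,4\}$. By Lemma~\ref{fg}, $G_k=0$ for these $k$.

(2) Let $B$ be the sub-skew brace generated by $a,b,c$. By
Lemma~\ref{filt}(4) and part (1), $[c,a*b]\in B_5=0$. So
$G_2\subseteq Z(G,+)$, and hence every $\lambda_t$ fixes $K$ pointwise.

Take $b=a$ in Notation~\ref{nm}. Since $\kappa_{a*a}=\id$, the maps
$\lambda_a$ and $\mu_a$ commute, so $m=0$. By Lemma~\ref{basic}, the element
$n=x^{-1}\kappa_c(x)=[c,x]$ is central in $(G,\cdot)$, and here $c$ and $x$
are arbitrary. Thus every commutator $z$ satisfies $zt=tz=t+z=z+t$ for all
$t$, and $K\subseteq\Ann(G)$.

Evaluating $\iota\kappa_c=\kappa_c^{-1}\iota$ at $a$ now gives
$a^{-1}-[c,a]=a^{-1}+[c,a]$, so $2K=0$. Finally, if $r_G(a,b)=(u,v)$, then
$\lambda_u(v)=-u+a+u=a+[a,b]$. The second component of $r_G^2(a,b)$ is
determined by the fact that $r_G$ preserves products.

(3) By (2), $K=0$. Every element of $G_5$ lies in $B_5$ for some finitely
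generated sub-skew brace $B$. If $B_5\ne0$, the last non-zero term of the
right series of $B$ has exponent $2$ by Proposition~\ref{sym}, a
contradiction.
\end{proof}

In low level, \lri\ has a description which extends the first line of
\eqref{rings}.

\begin{lemma}\label{crit}
A braided group $G$ with $G_4=0$ satisfies \lri\ if and only if
$(a*c)*a=[a,c]$ for all $a,c\in G$.
\end{lemma}
\begin{proof}
By \eqref{lriid} and \eqref{diff}, \lri\ is equivalent to the identity
$(a*c)*a=[-\lambda_a(c),a]$. Either identity implies $K\subseteq G_2$ and, on
taking $a\in G_2$, that $G_2\subseteq Z(G,+)$. Their right sides then agree.
\end{proof}

\section{Braided sets $(X,r)$ whose structure groups satisfy \lri\ or \Raut}

For square-free involutive solutions, \cite[Theorem~8.2]{GI} shows that each
of \lri\ and \Raut\ on $G(X,r)$ is equivalent to $\mpl G(X,r)\le2$. In
\cite[Theorem~3.1]{CGS} this was extended to all involutive solutions, with
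\Raut\ supplemented by condition \lri\ on $X$. Without involutivity,
Jedli\v{c}ka and Pilitowska \cite{JP} described the skew braces of level at
most $2$ through $2$-reductive solutions, and observed that a $2$-reductive
solution satisfies \lri\ only if it is involutive. We now treat all
solutions. It turns out that exactly one further level appears.

\begin{lemma}\label{unip}
If a braided group $G$ satisfies \Rautp\ and \eqref{basis}, then
$M=DD'(G)$ lies in $K$.
\end{lemma}
\begin{proof}
Let $v\in D'(G)$. On $G/K$ the image of $\lambda_v-1$ lies in $(M+K)/K$. By
Proposition~\ref{ring}, applied to $M/(M\cap K)$, we get $(\lambda_v-1)^7=0$
on $G/K$. Hence each orbit of $\lambda_v$ on the basis has finite length $j$,
and $T^j-1$ divides $(T-1)^7$ in $\mathbb{Z}[T]$. So $j=1$, which means
$v*G\subseteq K$.
\end{proof}

\begin{theorem}\label{main}
Let $(X,r)$ be a solution, not necessarily involutive or finite. Let
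$G=G(X,r)$, and let $X'$ be the image of $X$ in $G$. The following are
equivalent.
\begin{enumerate}
\item $(G,r_G)$ satisfies \lri.
\item $\mpl G\le3$, and $(a*b)*a=[a,b]$ for all $a,b\in G$.
\item $X'$ satisfies \lri\ and $G$ satisfies \Raut.
\end{enumerate}
When these hold, $G_3=K$ is an elementary abelian $2$-group contained in
$\Ann(G)$, and there are two cases.
\begin{enumerate}
\item[(a)] $r_G$ is involutive, $\mpl G\le2$, and every $\lambda_a$ is an
automorphism of $(G,\cdot)$.
\item[(b)] $r_G$ has order $4$, $\mpl G=3$, and some $\lambda_a$ is not an
automorphism of $(G,\cdot)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Lemmas~\ref{unip} and~\ref{filt}(1) give $G_3=K$. By
Theorem~\ref{structure}(2) this is an elementary abelian $2$-group in
$\Ann(G)$. So $G_4=0$, and (2) follows from Lemmas~\ref{basic}(1)
and~\ref{crit}. Conversely, (2) implies $G_4=0$, and then (1) by
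Lemma~\ref{crit}.

It is clear that (1) implies (3). Assume (3) and let $x\in X'$. The additive
automorphisms $\rho_x$ and $\lambda_x^{-1}$ agree on $X'$, hence on $G$. So
the anti-homomorphisms $c\mapsto\rho_c$ and $c\mapsto\lambda_c^{-1}$ agree on
a generating set of $(G,\cdot)$, and (1) holds.

Finally, by \eqref{M2} and \lri, all $\lambda_a$ are multiplicative if and
only if $\lambda_{\lambda_b(a)}=\lambda_a$ for all $a,b$. This says that
$G_2\subseteq\Soc(G)$, or $G_3=0$. Thus $K=0$ gives (a), and $K\neq0$ gives
(b) by Theorem~\ref{structure}(2).
\end{proof}

For involutive $r$ only case (a) is possible, and $\mpl G\le2$ implies (2).
So Theorem~\ref{main} contains the equivalences of \cite[Theorem~3.1]{CGS}.
Case (b) does occur, see Theorem~\ref{eight}, but not in the following
classes.

\begin{corollary}\label{small}
Suppose that $G=G(X,r)$ satisfies \lri. If $|X|<8$, or the maps
$\lambda_x,\rho_x$ generate a transitive group on $X$, or $(X,r)$ is
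square-free, then $r_G$ is involutive and $\mpl G\le2$.
\end{corollary}
\begin{proof}
In case (b) there are $x,y\in X'$ with $z=[x,y]\neq0$. They lie in different
$\lambda$-orbits, because $G_2\subseteq Z(G,+)$. By \lri\ these orbits are
also $\rho$-invariant, which excludes transitivity. Since $(y*x)*y=z$, the
orbit of $y$ contains $y$, $y+z$, $\lambda_x(y)$ and $\lambda_x(y)+z$. These
four elements are distinct, since $(x*y)*x\ne0$ forces $x*y\notin K$. The
same holds for $x$, so $|X|\ge8$.

If $(X,r)$ is square-free, then $x^{-1}=-x$ for all $x\in X'$. Hence
$\mu_c(x)=\iota\lambda_c\iota(x)=\lambda_c(x)$ on $X'$, and $\kappa_c=\id$.
\end{proof}

We now drop \lri\ on $X'$ from condition (3). The level is then determined,
up to a factor of four, by the additive group alone.

\begin{theorem}\label{ThmRaut}
Let $(X,r)$ be a solution such that $G=G(X,r)$ satisfies \Raut. Then
$\mpl G<\infty$ if and only if $(G,+)$ is nilpotent. If its class is $k$,
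then
\[
G_{2k+1}=0\qquad\text{and}\qquad k\le\mpl G\le4k-2 .
\]
In particular, for involutive $r$, condition \Raut\ on $G(X,r)$ is by itself
equivalent to \lri\ and to $\mpl G\le2$.
\end{theorem}
\begin{proof}
The socle series is a central series of $(G,+)$. This gives the necessity and
the lower bound. Let the class be $k$, and replace $G$ by $G^{\mathrm{op}}$.
Now $G$ satisfies \Rautp\ and \eqref{basis}, so $M\subseteq K$ by
Lemma~\ref{unip}. We shall prove that both $D^{2k}(G)$ and $(D')^{2k}(G)$
vanish.

By \eqref{M2} and Lemma~\ref{H}(1), for fixed $b,c$ there is
$h''\in\Aut(G,+)$ with
\[
\lambda_c(a)^{-1}h''(a)=\lambda_c(a)^{-1}\lambda_c(ab)\lambda_c(b)^{-1}
=\lambda_{\rho_a(c)}(b)\lambda_c(b)^{-1}
\]
for all $a$. The right side lies in $M$, because $\rho_a(c)\equiv c$ modulo
$D'(G)$. So the automorphisms $h''$ and $\lambda_c$ agree on $G/K$, hence on
every $K_i/K_{i+1}$. Therefore
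\begin{equation}\label{P}
\lambda_{\rho_a(c)}(b)\lambda_c(b)^{-1}\in K_{i+1}\qquad
\text{for }a\in K_i,\ b,c\in G.
\end{equation}
Let $I\subseteq K_i$ be an ideal. By Lemma~\ref{H}(2),
$DD'(I)\subseteq K_{i+1}$. Since $\mu_a=\kappa_a\lambda_a$, also
$D'D'(I)\subseteq DD'(I)+[G,I]\subseteq K_{i+1}$. By induction
\begin{equation}\label{Dp}
(D')^{2k-2}(G)\subseteq K_k,\qquad D(D')^{2k-1}(G)=0,\qquad (D')^{2k}(G)=0.
\end{equation}

Next we show, by induction on $k$, that $D^{2k}(G)=0$ for every skew brace of
additive class at most $k$ satisfying \eqref{P}. The case $k=0$ is trivial.
Let $z\in K_k$. By \eqref{P}, $\lambda_{\rho_z(c)}=\lambda_c$. Since
$cz=\lambda_c(z)\rho_z(c)$ and $\lambda_z=\mu_z=\iota\rho_z^{-1}\iota$, we
obtain
\[
\lambda_{\gamma_c(z)}=\lambda_{\lambda_c(z)},\qquad
c^{-1}\lambda_z(c)\in\ker\lambda .
\]
By \eqref{equiv}, $J=K_k*G$ is therefore a left ideal, and its generators lie
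in $\ker\lambda$, which is an additive subgroup. By \eqref{star}, $J$ is
additively normal. So $I=K_k+J$ is an ideal with $D(I)=J$ and $D^2(I)=0$. The
quotient $G/I$ satisfies \eqref{P} and has additive class at most $k-1$. Thus
$D^{2k-2}(G)\subseteq I$ and $D^{2k}(G)=0$.

An ideal $I$ lies in $\Soc_{j+1}(G)$ exactly when $D(I)$ and $D'(I)$ lie in
$\Soc_j(G)$. So it remains to see that $w(G)\subseteq\Soc(G)$ for each word
$w$ of length $4k-3$ in $D,D'$. Deleting letters of $w$ can only enlarge
$w(G)$. If $D$ occurs at least $2k$ times, then $w(G)=0$. Otherwise $D'$
occurs at least $2k-2$ times, and $w(G)\subseteq Z(G,+)$ by \eqref{Dp}.
Moreover one of the two letters occurs at least $2k-1$ times, and both
$D^{2k-1}(G)$ and $(D')^{2k-1}(G)$ lie in $\ker\lambda$. Hence
$w(G)\subseteq\Soc(G)$.

The last assertion follows from the case $k=1$ and Theorem~\ref{main}.
\end{proof}

The bound $4k-2$ is optimal for $k=1$. We do not claim that it is optimal for
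larger $k$.

\section{Constructions and examples}\label{ex}

Our first example starts from a ring of characteristic two similar to that of
\cite[Theorem~6.1]{CGS}, which satisfies \Raut\ but not \lri. We restore
\lri\ by twisting the addition with a bilinear form. Such twists go back to
Baer; for a use in skew braces see \cite{Da}.

\begin{theorem}\label{eight}
There is a solution $(X,r)$ with $|X|=8$ whose structure group satisfies
\lri\ and has multipermutation level $3$. No smaller solution has this
property.
\end{theorem}
\begin{proof}
Let $(R,+,*)$ be the $\FF_2$-algebra without unit generated by $x,y$ subject
to $x*x=y*y=0$ and $x*y*x=y*x*y$. It has the basis $x$, $y$, $x*y$, $y*x$,
$z=x*y*x$, and $R^4=0$. Let $a_x,a_y$ be the coefficients of $x,y$ in
$a\in R$. Put
\[
a\oplus b=a+b+a_xb_y\,z,\qquad \lambda_a(b)=b+a*b .
\]
Then $(R,\oplus)$ is a group, each $\lambda_a$ is an automorphism of it, and
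$\lambda_{a\oplus\lambda_a(b)}=\lambda_a\lambda_b$. So
$ab=a\oplus\lambda_a(b)$ defines a skew brace $B$, whose operation $*$ is the
ring product. In $B$ we have
\[
(a*b)*a=(a_xb_y+a_yb_x)z=[a,b].
\]
By Lemma~\ref{crit}, $B$ satisfies \lri.

The sets $X_1=x+R*x$ and $X_2=y+R*y$ have four elements each. They are
invariant under all $\lambda_a$ and $\rho_a=\lambda_a^{-1}$. Hence $r_B$
restricts to a solution $r$ on $X=X_1\cup X_2$. Let $G=G(X,r)$, and let
$f\colon G\to B$ be the homomorphism extending the inclusion.

For $u\in X$ put $u'=u\oplus z\in X$. The relations \eqref{pres} say that
elements of the same $X_i$ commute in $(G,+)$, and that $u+v=v+u'$ when $u,v$
lie in different parts. In the latter case
\[
-u+u'=-u-v+u+v=-(-v+v').
\]
So $\zeta=-u+u'$ is the same for all $u\in X_1$. Replacing $u$ by $u'$ gives
$2\zeta=0$. Also $\zeta$ lies in both abelian subgroups $\br{X_1}$ and
$\br{X_2}$, so it is central. Thus $K=\{0,\zeta\}$, and $f(\zeta)=z$. In
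particular $K\neq0$ and $f$ is injective on $K$.

The group $G$ acts on $X$ through $f$, and an element of $G_2$ sends each $u$
to $u$ or $u'$. Hence $G_3\subseteq K$. So $G_4$ and all elements
$(a*b)*a-[a,b]$ lie in $K\cap\ker f=0$. By Lemma~\ref{crit}, $G$ satisfies
\lri, and we are in case (b) of Theorem~\ref{main}. Minimality is part of
Corollary~\ref{small}.
\end{proof}

\begin{theorem}\label{sharp}
For every $d\ge2$ there is a finite $d$-generator left brace with \lri\ whose
level is $\max\{d,4\}$. There is also a left brace with \lri\ of level $4$
whose additive group is torsion-free.
\end{theorem}
\begin{proof}
The augmentation ideal of the exterior algebra of $\FF_2^d$ is commutative
and all its squares vanish. By \eqref{rings} it satisfies \lri, and its level
is $d$. The augmentation ideal of the exterior algebra of $\mathbb{Z}^4$ has
level $4$. Denoting homogeneous components by subscripts, we have in it
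\[
a\wedge c\wedge a=a_1\wedge c\wedge a_1
+a_2\wedge(a_1\wedge c_1+c_1\wedge a_1)=0.
\]
So it also satisfies \lri. It remains to construct a finite example of level
$4$ on two generators.

\textbf{1.} Let $U=\FF_2^2$, with basis $e_1,e_2$, and let
$\omega(a,b)=a_1b_2+a_2b_1$. Identify $U\otimes U$ with $\End U$ by
$(a\otimes b)c=\omega(a,c)b$. For $S\in\End U$,
\begin{equation}\label{trace}
\tr(S(a\otimes b))=\omega(a,Sb),\qquad
\omega(Sa,b)+\omega(a,Sb)=\tr(S)\,\omega(a,b).
\end{equation}
For $g=(a,S,\alpha)$ and $h=(b,T,\beta)$ in $C=U\oplus\End U\oplus U$ put
\[
\lambda_g(h)=\bigl(b,\ T+a\otimes b,\ \beta+\tr(T)a+S_gb\bigr),\qquad
S_g=S+a\otimes a,
\]
and $gh=g+\lambda_g(h)$. Then $S_{gh}=S_g+S_h+b\otimes a$, which gives
$\lambda_{gh}=\lambda_g\lambda_h$. So $C$ is a left brace. The elements
$w=(0,Y,\eta)$ form a normal subgroup $W$ of $(C,\cdot)$, on which sum and
product agree, and
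\[
hwh^{-1}=(0,\ Y,\ \eta+\tr(Y)b+Yb).
\]

\textbf{2.} Let $\psi\colon\End U\times U\to\FF_2$ be the bilinear map with
$\psi(a\otimes b,c)=a_1c_1b_2+a_2c_2b_1$, so that
$\psi(a\otimes b,a)=\omega(a,b)$. Define a bilinear form on $W\times C$ by
\[
\phi(w,g)=\tr(YS)+\omega(\eta,a)+\psi(Y,a).
\]
By \eqref{trace},
\begin{equation}\label{inv}
\phi(hwh^{-1},\lambda_h(g))-\phi(w,g)
=\omega(b,Ya)+\tr(Y)\omega(b,a)+\omega(Yb,a)=0 .
\end{equation}
The element $q=\lambda_g(h)h^{-1}$ equals
$(0,\ a\otimes b,\ \tr(T)a+Sb+\omega(a,b)(a+b))$. Hence
\begin{equation}\label{qfix}
\lambda_q(g)=g,\qquad
\phi(q,g)=\omega(a,Sb)+\omega(Sb,a)+\omega(a,b)^2+\omega(a,b)=0 .
\end{equation}

\textbf{3.} The group $W$ acts linearly on $C\oplus\FF_2$ by
$w(g,t)=(\lambda_w(g),t+\phi(w,g))$. Indeed, $\lambda_w$ changes only the last
coordinate of $g$, on which $\phi$ does not depend. Let $E$ be the additive
group of all functions $F\colon C\to C\oplus\FF_2$ with the following two
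properties: $F(wh)=wF(h)$ for $w\in W$; and there is $g=\pi(F)\in C$ such
that $F(h)$ has first component $\lambda_h(g)$ for every $h$.

The additive map $\pi\colon E\to C$ is onto, since $F$ can be prescribed on a
transversal of $W$. The group $(C,\cdot)$ acts on $E$ by $(cF)(h)=F(hc)$, and
$\pi(cF)=\lambda_c(\pi(F))$. Therefore $F\cdot F'=F+\pi(F)F'$ makes $E$ a
finite left brace, and $\pi$ is a homomorphism of braces. For $w\in W$ we have
$(wF)(h)=(hwh^{-1})F(h)$. By \eqref{inv}, with $g=\pi(F)$,
\begin{equation}\label{fix}
wF=F\quad\Longleftrightarrow\quad \lambda_w(g)=g\ \text{ and }\ \phi(w,g)=0.
\end{equation}
Now \eqref{qfix} and \eqref{lriid} show that $E$ satisfies \lri.

Choose $F_i\in E$ with $\pi(F_i)=g_i=(e_i,0,0)$, $i=1,2$. Then
$w=(g_1*g_2)*g_2=(0,0,e_2)$ and $\phi(w,g_1)=1$. By \eqref{fix},
$((F_1*F_2)*F_2)*F_1\neq0$. So the subbrace generated by $F_1$ and $F_2$ has
level at least $4$, and exactly $4$ by Theorem~\ref{structure}.
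\end{proof}

\end{document}
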